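\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\slaz}{\setminus\{0\}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\setF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[A short proof of the Helmholtz conditions]
{A short proof of the Helmholtz conditions for semi-basic $1$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucataru and Dahl proved that the Lie derivative of a semi-basic
$1$-form along a semispray is closed exactly when four Helmholtz
conditions hold. We obtain both directions of their theorem from two
applications of the product rule. The proof needs no adapted frame, no
almost complex structure, and none of the usual commutation theory for
the dynamical covariant derivative. One contraction with the Liouville
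vector field then gives their theorem for sprays, for all nonzero
degrees of homogeneity at once.
\end{abstract}

\maketitle

\section{Introduction}

Given a system of second order differential equations on an
$n$-dimensional manifold $M$,
\begin{equation}\label{sode}
\frac{d^2x^i}{dt^2}+2G^i(x,\dot x)=0,\qquad i\in\{1,\dots,n\},
\end{equation}
the inverse problem of the calculus of variations asks for a Lagrangian
whose Euler-Lagrange equations hold along all its solutions. The
conditions for solvability are named after Helmholtz. They can be
imposed on a multiplier matrix, as in Douglas \cite{douglas} and Sarlet
\cite{sarlet}, or on a $2$-form, as in Crampin \cite{crampin}. Bucataru
and Dahl \cite{BD} impose them on a semi-basic $1$-form $\theta$. If $S$
is the semispray of system \eqref{sode}, their main result
\cite[Theorem 4.1]{BD} says that $\cL_S\theta$ is closed if and only if
$d_h\theta$, $d_J\theta$, $\nabla d\theta$ and $d_\Phi\theta$ vanish.

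In Theorem \ref{thm:main} we give a simpler proof of this result, with
no regularity or homogeneity assumption. It rests on the identities
\[
i_J\cL_Sd\theta=\cL_Sd_J\theta+2d_h\theta,\qquad
i_h\cL_Sd\theta=\cL_Sd_h\theta+\nabla d\theta-2d_\Phi\theta,
\]
which come directly from the definitions. The left hand sides determine
$\cL_Sd\theta$, and the right hand sides involve nothing but the four
Helmholtz expressions.

The closest earlier argument is that of Bucataru and Constantinescu
\cite[Theorem 3.2]{BC15}, for systems with external forces. The idea of
applying $i_J$ and $i_h$ to obtain necessary conditions is found there,
and so is the first identity. For the production of necessary conditions
by differentiation along $S$, see also Grifone and Muzsnay \cite{GM}. We
add two observations. Formula \eqref{key} below puts the second identity
in the form shown above, and Lemma \ref{lem:alg} makes the same two
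identities prove sufficiency. Together they remove the analysis of the
almost complex structure on which both \cite{BD} and \cite{BC15} depend.
Section \ref{sec:compare} compares the proofs, including those that use
an adapted frame.

For a spray and a homogeneous form, one or two of the four conditions
are redundant, \cite[Theorem 4.3]{BD}. Earlier results of Prince and
Sarlet in this direction are described in that paper. In Theorem
\ref{thm:hom} we derive both redundancies from a single formula. Sections
\ref{sec:prelim} and \ref{sec:semispray} contain the definitions, and
Section \ref{sec:inverse} gives the consequences for the inverse problem.
The proofs use only standard calculus of differential forms.

\section{Preliminaries}\label{sec:prelim}

All objects are smooth and, unless we say otherwise, defined on the slit
tangent bundle $TM\slaz$. We write $(x^i,y^i)$ for induced coordinates
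and sum over repeated indices. The notation agrees with \cite{BD}.

\subsection{Derivations on $TM\slaz$}
For a $(1,1)$-tensor $A$, a function $f$, a $1$-form $\theta$ and a
$2$-form $\omega$, put
\[
i_Af=0,\qquad i_A\theta=\theta\circ A,\qquad
(i_A\omega)(X,Y)=\omega(AX,Y)+\omega(X,AY).
\]
On functions and $1$-forms, put $d_A=i_Ad-di_A$. The Lie derivative of
$A$ along a vector field $S$ is $(\cL_SA)X=[S,AX]-A[S,X]$, and the
product rule for $\cL_S$ reads
\begin{equation}\label{product}
i_A\cL_S\omega=\cL_Si_A\omega-i_{\cL_SA}\,\omega .
\end{equation}

\subsection{Vertical and homogeneous objects}
The \emph{tangent structure} and the \emph{Liouville vector field} are
\[
J=\frac{\partial}{\partial y^i}\otimes dx^i,\qquad
\setC=y^i\frac{\partial}{\partial y^i}.
\]
Vectors in $\operatorname{Ker}J=\operatorname{Im}J$ are \emph{vertical}.
A form is \emph{semi-basic} if its contraction with every vertical vector
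is zero. Thus a semi-basic $1$-form is locally $\theta=\theta_i\,dx^i$,
and $d\theta=d\theta_i\wedge dx^i$ vanishes on pairs of vertical vectors.
For $k\in\mathbb{R}$, a function or form $\alpha$ is
\emph{$k$-homogeneous} if $\cL_\setC\alpha=k\alpha$.

\section{Semisprays and their induced structures}\label{sec:semispray}

This section defines the objects $h$, $\Phi$ and $\nabla$ that enter the
Helmholtz conditions, and records the two observations mentioned in the
Introduction.

\subsection{The nonlinear connection}
A \emph{semispray} is a vector field $S$ with $JS=\setC$, that is,
\[
S=y^i\frac{\partial}{\partial x^i}-2G^i\frac{\partial}{\partial y^i}.
\]
It is a \emph{spray} if also $[\setC,S]=S$. Following Grifone
\cite{grifone}, set
\begin{equation}\label{defh}
h=\tfrac12(\Id-\cL_SJ)
=\Bigl(\frac{\partial}{\partial x^i}
-\frac{\partial G^j}{\partial y^i}\frac{\partial}{\partial y^j}\Bigr)
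\otimes dx^i,\qquad v=\Id-h.
\end{equation}
The local expression serves only to show that $h$ is a projector whose
kernel consists of the vertical vectors. Vectors in the image of $h$ are
\emph{horizontal}.

\begin{lem}\label{lem:alg}
Let $\sigma$ be a $2$-form with $i_J\sigma=0$. Then
$i_W\sigma=i_Wi_h\sigma$ for every vertical $W$. If moreover
$i_h\sigma=0$, then $\sigma=0$.
\end{lem}

\begin{proof}
Since $\sigma(W,JX)=(i_J\sigma)(W,X)=0$, the form $i_W\sigma$ vanishes
on vertical vectors. Hence $\sigma(W,X)=\sigma(W,hX)=(i_h\sigma)(W,X)$.
If $i_h\sigma=0$, this says that $\sigma$ is semi-basic, and so
$2\sigma=i_h\sigma=0$.
\end{proof}

\subsection{Jacobi endomorphism and dynamical covariant derivative}
As in \cite[Section 3]{BD}, the \emph{Jacobi endomorphism}
$\Phi=v\circ\cL_Sh$ and the \emph{dynamical covariant derivative}
$\nabla$ act on vector fields by
\[
\Phi X=v[S,hX],\qquad \nabla X=h[S,hX]+v[S,vX].
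\]
On functions $\nabla f=S(f)$, and $\nabla$ extends to forms by the
Leibniz rule. In particular,
\begin{equation}\label{defnabla}
(\nabla\omega)(X,Y)=S(\omega(X,Y))-\omega(\nabla X,Y)-\omega(X,\nabla Y).
\end{equation}
By these definitions,
\[
[S,X]+(\cL_Sh)X=[S,hX]+v[S,X]=\nabla X+2\Phi X.
\]
The Lie derivative $\cL_S\omega$ is given by formula \eqref{defnabla}
with $[S,\cdot\,]$ in place of $\nabla$. Therefore every $2$-form
$\omega$ satisfies
\begin{equation}\label{key}
\cL_S\omega-i_{\cL_Sh}\,\omega=\nabla\omega-2i_\Phi\omega .
\end{equation}

\section{The Helmholtz conditions}

We first prove the main theorem and compare the proof with earlier ones.
We then turn to homogeneous forms.

\subsection{The general case}
For a semi-basic $1$-form $\theta$, the equation $S(x^i)=y^i$ gives
\begin{equation}\label{lstheta}
\cL_S\theta=S(\theta_i)\,dx^i+\theta_i\,dy^i .
\end{equation}

\begin{thm}[{Bucataru and Dahl \cite[Theorem 4.1]{BD}}]\label{thm:main}
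For a semispray $S$ and a semi-basic $1$-form $\theta$, the form
$\cL_S\theta$ is closed if and only if
\begin{equation}\label{helmholtz}
d_h\theta=0,\qquad d_J\theta=0,\qquad \nabla d\theta=0,\qquad
d_\Phi\theta=0.
\end{equation}
\end{thm}

\begin{proof}
Put $\omega=d\theta$, so that $d\cL_S\theta=\cL_S\omega$. Since
$\theta\circ J=\theta\circ\Phi=0$ and $\theta\circ h=\theta$, we have
\[
d_J\theta=i_J\omega,\qquad d_\Phi\theta=i_\Phi\omega,\qquad
d_h\theta=i_h\omega-\omega .
\]
Apply the product rule \eqref{product} with $A=J$, using
$\cL_SJ=\Id-2h$, and with $A=h$, using formula \eqref{key}:
\begin{align}
i_J\cL_S\omega&=\cL_Sd_J\theta+2d_h\theta,\label{idJ}\\
i_h\cL_S\omega&=\cL_Sd_h\theta+\nabla\omega-2d_\Phi\theta.\label{idh}
\end{align}

If conditions \eqref{helmholtz} hold, both right hand sides vanish, and
$\cL_S\omega=0$ by Lemma \ref{lem:alg}.

Conversely, let $\cL_S\theta$ be closed. By formula \eqref{lstheta} the
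matrix $(\partial\theta_i/\partial y^j)$ is symmetric, so
$d_J\theta=(\partial\theta_i/\partial y^j)\,dx^j\wedge dx^i=0$. Now
\eqref{idJ} gives $d_h\theta=0$, and then \eqref{idh} gives
\[
\nabla\omega=2d_\Phi\theta .
\]
The left hand side vanishes on pairs of horizontal vectors, because
$\omega(hX,hY)=d_h\theta(hX,hY)=0$ and $\nabla$ maps horizontal fields to
horizontal fields. The right hand side is semi-basic, because for
vertical $W$ we have $d_\Phi\theta(W,X)=\omega(W,\Phi X)=0$, both
arguments being vertical. A semi-basic $2$-form that vanishes on
horizontal pairs is zero. Hence $\nabla\omega=0$ and $d_\Phi\theta=0$.
\end{proof}

The argument is local, so it applies equally to a form $\theta$ on an
open subset of $TM\slaz$.

\subsection{Relation with earlier proofs}\label{sec:compare}
Nothing in this subsection is used elsewhere. The proof in \cite{BD}
introduces the almost complex structure $\setF=h\circ\cL_Sh-J$ and starts
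from
\begin{equation}\label{old}
\cL_Sd\theta=\nabla d\theta+i_{\setF+J}d\theta-d_\Phi\theta .
\end{equation}
The middle term is not one of the Helmholtz expressions. It has to be
evaluated on each type of pair of vectors, by means of the composition
rules for $\setF$. It must then be separated from $\nabla d\theta$, which
requires the rules $\nabla J=0$ and $\nabla i_J=i_J\nabla$ of
\cite[Theorem 3.5]{BD}. The time dependent theory in \cite{BC10} is built
on the same structures.

In \cite{BC15}, the term $i_{\cL_Sh}d\theta$ produced by $i_h$ is expanded
through $\cL_Sh=\setF+J+\Phi$. This calls for a separate proof that
$d_J\theta=0$ implies $i_{\setF+J}d_v\theta=0$. Decomposition \eqref{old}
is then still needed, both for the condition involving $\nabla$ and for
sufficiency. Formula \eqref{key} avoids these steps by keeping
$\cL_Sd\theta$ and $i_{\cL_Sh}d\theta$ together. Each of them contains
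$i_{\setF+J}d\theta$ once, so this term cancels and never has to be
computed.

Another established route expands a $2$-form in a frame adapted to the
horizontal and vertical distributions. See Do and Prince
\cite[Section 2.2]{DP}, and Prince, Mestdag and Mart\'in de Diego
\cite[Appendix]{PMM} for a recent simplification within that approach.
To reach Theorem \ref{thm:main} in this way, one computes the brackets of
$S$ with the frame and identifies their coefficients with those of
$\nabla$ and $\Phi$. One then writes $\cL_Sd\theta$ and the four
conditions in components, and splits the mixed components into symmetric
and skew-symmetric parts. The proof above does none of this. In
particular, it never uses the components of $\Phi$ or $\nabla$, nor the
fact that $\nabla$ acts in the same way on the two distributions.

\subsection{The homogeneous case}
The next theorem contains \cite[Theorem 4.3]{BD}, where $k$ is an integer
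and condition iv) is given for $k\neq-1$ only.

\begin{thm}\label{thm:hom}
Let $S$ be a spray, $k\neq0$ a real number, and $\theta$ a
$(k-1)$-homogeneous semi-basic $1$-form. The following are equivalent:
\begin{itemize}
\item[i)] $\cL_S\theta$ is closed;
\item[ii)] $\cL_S\theta$ is exact;
\item[iii)] $k\cL_S\theta=di_S\theta$;
\item[iv)] $d_h\theta=0$, $d_J\theta=0$ and, if $k\neq1$, also
$\nabla d\theta=0$.
\end{itemize}
\end{thm}

\begin{proof}
As $k\neq0$, we have iii) $\Rightarrow$ ii) $\Rightarrow$ i), and Theorem
\ref{thm:main} gives i) $\Rightarrow$ iv). We claim that whenever
$d_h\theta=0$ and $d_J\theta=0$,
\begin{equation}\label{hom}
k\cL_S\theta-di_S\theta=i_\setC\cL_Sd\theta=i_\setC\nabla d\theta
=(k-1)\nabla\theta .
\end{equation}
This proves iv) $\Rightarrow$ iii), since under iv) the third or the
fourth expression is zero.

The first equality is Cartan's formula for $\cL_\setC(\cL_S\theta)$.
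Indeed, $\cL_S\theta$ is $k$-homogeneous because $[\setC,S]=S$, and
$i_\setC\cL_S\theta=i_S\theta$ by formula \eqref{lstheta}.

For the second, identities \eqref{idJ} and \eqref{idh} now read
$i_J\cL_Sd\theta=0$ and $i_h\cL_Sd\theta=\nabla d\theta-2d_\Phi\theta$.
Apply Lemma \ref{lem:alg} with $W=\setC$, and recall that $d_\Phi\theta$
is semi-basic.

For the third, $hS=\frac12(S-[S,\setC])=S$, so
$\nabla\setC=v[S,\setC]=-vS=0$. Hence
$i_\setC\nabla d\theta=\nabla i_\setC d\theta$ by formula
\eqref{defnabla}. Finally,
$i_\setC d\theta=\cL_\setC\theta=(k-1)\theta$ because $i_\setC\theta=0$.
\end{proof}

Unlike the proof in \cite{BD}, this one does not first construct a
potential function for $\theta$. For forms $\theta=d_JL$ with $L$
homogeneous, the case $k=-1$ is also covered by a coordinate argument of
Bucataru and Constantinescu \cite[Lemma 3.1]{BC23}.

\section{Consequences for the inverse problem}\label{sec:inverse}

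A semispray $S$ is an \emph{Euler-Lagrange vector field} of a function
$L$ if $S(\partial L/\partial y^i)=\partial L/\partial x^i$, that is, if
$\cL_Sd_JL=dL$. Comparing coefficients in formula \eqref{lstheta} shows
that, for a semi-basic $1$-form $\theta$,
\begin{equation}\label{EL}
\cL_S\theta=dL\quad\Longleftrightarrow\quad
\theta=d_JL\ \text{ and }\ \cL_Sd_JL=dL .
\end{equation}
We use this to recover \cite[Theorems 5.3 and 5.4]{BD}, making the
relation between $\theta$ and $L$ part of each statement.

\subsection{Locally Lagrangian semisprays}
A semispray is \emph{locally Lagrangian} if it is an Euler-Lagrange
vector field of a locally defined function. The next theorem identifies
the Poincar\'e-Cartan forms $d_JL$ of such functions with the local
solutions of the Helmholtz conditions.

\begin{thm}
Let $S$ be a semispray and $\theta$ a semi-basic $1$-form on an open set
$U\subset TM\slaz$. Then $\theta$ satisfies conditions \eqref{helmholtz}
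if and only if, near each point of $U$, we have $\theta=d_JL$ for a
function $L$ that has $S$ as an Euler-Lagrange vector field.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} and the Poincar\'e lemma, conditions
\eqref{helmholtz} hold if and only if $\cL_S\theta$ is locally exact. Now
use \eqref{EL}.
\end{proof}

Here $(\partial\theta_i/\partial y^j)$ is the fibre Hessian of $L$. Thus
$L$ is regular exactly when this matrix is invertible, that is, when
$d\theta$ is symplectic.

\subsection{Sprays with a homogeneous Lagrangian}
In the homogeneous case the Lagrangian is global and explicit.

\begin{thm}
Let $S$ be a spray and $k\neq0$. The formulae $\theta=d_JL$ and
$L=\frac1k\,i_S\theta$ give mutually inverse bijections between
\begin{itemize}
\item[i)] the $k$-homogeneous functions $L$ that have $S$ as an
Euler-Lagrange vector field, and
\item[ii)] the $(k-1)$-homogeneous semi-basic $1$-forms $\theta$ that
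satisfy condition iv) of Theorem \ref{thm:hom}.
\end{itemize}
\end{thm}

\begin{proof}
Given $L$, the form $\theta=d_JL=(\partial L/\partial y^i)\,dx^i$ is
semi-basic and $(k-1)$-homogeneous, and $i_S\theta=\setC(L)=kL$. Since
$\cL_S\theta=dL$ is exact, Theorem \ref{thm:hom} gives condition iv).

Given $\theta$, the function $L=\frac1k\,i_S\theta=\frac1k\,y^i\theta_i$
is $k$-homogeneous, and $\cL_S\theta=dL$ by Theorem \ref{thm:hom}. By
\eqref{EL}, $\theta=d_JL$ and $S$ is an Euler-Lagrange vector field
of $L$.
\end{proof}

The values $k=1$ and $k=2$ give the criteria for projective metrizability
and Finsler metrizability, in the sense of \cite[Section 5.3]{BD}.

\end{document}
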